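\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{dichotomy}{Dichotomy}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Extreme values in the dual additive divisor problem]{Extreme values in the \\ dual additive divisor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the error term in the asymptotic formula for $\sum_{n<N}d(n)d(N-n)$, divided by $\sqrt N$, takes positive and negative values almost as large as the maximum of the divisor function. Our bound for the positive values is unconditional, and it is asymptotically sharp if the Ramanujan--Petersson conjecture holds.
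\end{abstract}

\maketitle

\section{Introduction}

Additive divisor sums are a basic testing ground for the spectral theory of automorphic forms. In \cite{In}, Ingham proved that the number of ways of writing $N$ as a sum of two products satisfies
\[
\sum_{n<N}d(n)d(N-n)\sim \frac{6}{\pi^2}\sigma_1(N)(\log N)^2 .
\]
Estermann \cite{Es} found the complete main term. With $c_q(N)$ the Ramanujan sum, put
\[
P(x,N)\coloneqq\sum_{q=1}^\infty\frac{c_q(N)}{q^2}\Big(\log\frac{xN}{q^2}+2\gamma\Big)\Big(\log\frac{(1-x)N}{q^2}+2\gamma\Big)
\]
and
\[
E(N)\coloneqq\sum_{n<N}d(n)d(N-n)-N\int_0^1P(x,N)\,dx .
\]
Estermann showed that $E(N)\ll N^{7/8+\eps}$. Building on work of Kuznetsov \cite{Ku}, Motohashi \cite{M1} obtained $E(N)\ll N^{1/2+\alpha+\eps}$, where $\alpha$ is any admissible exponent towards the Ramanujan--Petersson conjecture. By Kim--Sarnak \cite{KS} one may take $\alpha=7/64$.

The expected bound is therefore $E(N)\ll N^{1/2+\eps}$, and one may ask what the factor $N^\eps$ really is. We answer this question in terms of
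\[
D(X)\coloneqq\max_{n\leqs X}d(n)=\exp\Big((\log 2+o(1))\frac{\log X}{\log\log X}\Big).
\]

\begin{theorem}\label{main}
Let $c_0\coloneqq16\sqrt{2/\pi}\,\zeta(\frac12)^4$. As $X\to\infty$,
\begin{equation}\label{plus}
\max_{N\leqs X}\frac{E(N)}{\sqrt N}\geqs (c_0+o(1))\frac{D(X)}{(\log X\log\log X)^{3/2}} .
\end{equation}
Moreover, for all sufficiently large $X$,
\begin{equation}\label{minus}
\min_{N\leqs X}\frac{E(N)}{\sqrt N}\leqs -D(X)\exp\bigg(-3\sqrt{\frac{\log X}{\log\log X}}\bigg).
\end{equation}
\end{theorem}

In particular, $E(N)=\Omega_\pm\big(\sqrt N\exp(c\log N/\log\log N)\big)$ for every $c<\log 2$. Any improvement of \eqref{plus}, even of the constant $c_0$, would disprove the Ramanujan--Petersson conjecture. To make this precise, write the Hecke eigenvalues of a Hecke--Maass cusp form $f$ for $\mathrm{SL}_2(\mb Z)$ as $\lambda_f(p)=\alpha_f(p)+\alpha_f(p)^{-1}$ with $|\alpha_f(p)|\geqs1$, and set
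\[
\theta\coloneqq\sup\Big\{\frac{\log|\alpha_f(p)|}{\log p}\,:\,p\text{ prime},\ L(\tfrac12,f)\neq0\Big\}.
\]
Then $0\leqs\theta\leqs 7/64$, and the conjecture predicts that $\theta=0$. We prove the following alongside Theorem \ref{main}.

\begin{dichotomy}
Either $\theta=0$ and
\[
\max_{N\leqs X}\frac{|E(N)|}{\sqrt N}\sim c_0\frac{D(X)}{(\log X\log\log X)^{3/2}},
\]
or $\theta>0$ and $\max_{N\leqs X}\big(\pm E(N)/\sqrt N\big)=X^{\theta+o(1)}$ for both choices of sign.
\end{dichotomy}

We cannot decide which alternative holds. Thus the asymptotic formula is conditional, while Theorem \ref{main} is not.

Earlier lower bounds concern the companion sum $\sum_{n\leqs x}d(n)d(n+h)$ with $h$ fixed. Its error term was shown to be $\Omega(\sqrt x)$ by Motohashi \cite{M1} and $\Omega_\pm(\sqrt x)$ by Szyd{\l}o \cite{Sz}. We know of no published lower bound for $E(N)$ that exceeds the order $\sqrt N$. For the related sums $\sum_{n<N}\sigma_a(n)\sigma_b(N-n)$, see Lemke Oliver--Shrestha--Thorne \cite{LST}.

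The large values come from the following source. Roughly speaking, Motohashi's spectral formula says that
\[
\frac{E(N)}{\sqrt N}\approx 2\int\frac{L(\frac12,f)^2}{\mu_f}\lambda_f(N)\,df,
\]
where $f$ runs over the automorphic spectrum and $\mu_f$ is the Casimir eigenvalue. The weights have only logarithmic total mass, and at the bottom of the continuous spectrum $\lambda_f(N)$ equals $d(N)$. When $N$ is highly composite, a short piece of the continuous spectrum therefore produces the right-hand side of \eqref{plus}.

The difficulty is that a single cusp form could outweigh this piece. If $\theta=0$, such a form must have $|\lambda_f(p)|$ close to $2$ for nearly all $p\leqs\log N$. We treat this like the problem of the least quadratic non-residue. Vinogradov's trick \cite{Vi}, applied to the symmetric square, excludes forms with spectral parameter up to $(\log N)^{3.06}$. Linnik's large sieve argument \cite{Li} shows that the offending forms with parameter near $T$ have mass at most about $T^{-1/2}$. These two facts just suffice, because $3.06/2>3/2$. If $\theta>0$, we instead isolate one non-tempered form by nonnegative weights, in the spirit of the resonance method \cite{So}.

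Section \ref{spectral} contains the spectral formula and a mean value estimate. Theorem \ref{main} and the dichotomy are proved in Section \ref{proof}.

Throughout, $\log_2x\coloneqq\log\log x$ and $\widetilde W(s)\coloneqq\int_0^\infty W(x)x^{s-1}dx$. The letter $\eps$ denotes an arbitrarily small positive number, not always the same, on which implied constants may depend.

\section{Spectral sums weighted by central values}\label{spectral}

The spectrum of $\mathrm{SL}_2(\mb Z)$ consists of the following objects $f$.
\begin{itemize}
\item Hecke--Maass cusp forms with spectral parameter $t>0$ and parity $\epsilon_f$. We put $T_f=t$ and $\mu_f=\frac14+t^2$.
\item Holomorphic Hecke cusp forms of weight $k$. We put $T_f=k$ and $\mu_f=\frac k2(1-\frac k2)$.
\item Eisenstein series with parameter $t\in\mb R$. We put $\epsilon_f=1$, $T_f=1+|t|$ and $\mu_f=\frac14+t^2$. Here $\lambda_f(n)=\tau_t(n)\coloneqq\sum_{ab=n}(a/b)^{it}$ and $L(u,f)=\zeta(u+it)\zeta(u-it)$.
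\end{itemize}
The measure $df$ gives mass $1/L(1,\sym^2f)$ to each cusp form and equals $dt/(2\pi|\zeta(1+2it)|^2)$ on the Eisenstein series. Sums over $f$ always run over the cusp forms of both kinds.

We use the Kuznetsov formula \cite[Thms. 2.3 and 2.5]{M2} in the following form. If $\varphi$ is smooth and $x^j\varphi^{(j)}(x)\ll_j\min(x^2,x^{-2})$ for all $j\geqs 0$, then
\begin{equation}\label{kuz}
\sum_{q=1}^\infty\frac{S(m,\pm n;q)}{q}\varphi\Big(\frac{4\pi\sqrt{mn}}q\Big)=\int\lambda_f(m)\lambda_f(n)\int_0^\infty\mc J_f^\pm(x)\varphi(x)\frac{dx}x\,df .
\end{equation}
For holomorphic $f$ the kernels are $\mc J_f^+=2\pi i^kJ_{k-1}$ and $\mc J_f^-=0$. Otherwise
\[
\mc J_f^+=\frac{\pi i}{\sinh\pi t}(J_{2it}-J_{-2it}),\qquad \mc J_f^-=4\epsilon_f\cosh(\pi t)K_{2it}.
\]

Our first lemma is a version of Motohashi's explicit formula \cite{M1}. Since the kernels and constants matter to us, we include a derivation by his method. Write $\mc Lg\coloneqq(x(1-x)g')'$, and let $P_n$ and $Q_n$ be the Legendre functions on $(-1,1)$. For $0<x<1$ define
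\[
\kappa_f(x)\coloneqq\frac{\pi^2}{\cosh\pi t}\big(F_t(x)+F_t(1-x)\big),\qquad F_t(x)\coloneqq{}_2F_1(\tfrac12+it,\tfrac12-it;1;x),
\]
if $f$ is not holomorphic, and $\kappa_f(x)\coloneqq2\pi Q_{k/2-1}(1-2x)$ if it is.

\begin{lemma}\label{smooth}
Let $W\in C_c^\infty(0,1)$ and $\Phi(f)\coloneqq\int_0^1W(x)\kappa_f(x)dx$. For every $N\geqs1$,
\begin{multline*}
\sum_{n<N}d(n)d(N-n)W(n/N)\\
=N\int_0^1W(x)P(x,N)\,dx+\frac{\sqrt N}{\pi}\int\lambda_f(N)L(\tfrac12,f)^2\Phi(f)\,df .
\end{multline*}
\end{lemma}

\begin{proof}
We want the value at $u=\frac12$ of the entire function
\[
B(u)\coloneqq\sum_{n<N}d(n)\sigma_{1-2u}(N-n)W(n/N).
\]
Suppose first that $\Re u>3$, and insert $\sigma_{1-2u}(m)=\zeta(2u)\sum_qc_q(m)q^{-2u}$. For $(a,q)=1$, Estermann's function $\mc D(s,a/q)=\sum_nd(n)e^{2\pi ina/q}n^{-s}$ has its only pole at $s=1$, with polar part $q^{-1}\big((s-1)^{-2}+2(\gamma-\log q)(s-1)^{-1}\big)$. It satisfies
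\[
\mc D(s,\tfrac aq)=2(2\pi)^{2s-2}q^{1-2s}\Gamma(1-s)^2\big(\mc D(1-s,\tfrac{\bar a}q)-\cos(\pi s)\mc D(1-s,-\tfrac{\bar a}q)\big).
\]
We apply Mellin inversion to $W$ and move the contour to $\Re s=-1$. The pole contributes
\[
B_0(u)=\zeta(2u)N\sum_q\frac{c_q(N)}{q^{2u+1}}\int_0^1W(x)\Big(\log\frac{xN}{q^2}+2\gamma\Big)dx,
\]
and we obtain
\[
B(u)=B_0(u)+\frac{2\zeta(2u)N^{1-u}}{(2\pi)^{2u}}\sum_n\frac{d(n)}{n^u}\sum_\pm\sum_q\frac{S(N,\pm n;q)}q\varphi_\pm\Big(\frac{4\pi\sqrt{Nn}}q\Big).
\]
Here, with $z\coloneqq s+u-1$,
\[
\varphi_-(x)=\frac1{2\pi i}\int_{(-1)}\widetilde W(s)\Gamma(1-s)^2(x/2)^{2z}ds,
\]
and $\varphi_+$ is the same integral with an extra factor $-\cos\pi s$. The contour may be placed anywhere in $\Re s<1$, so \eqref{kuz} applies to $\varphi_\pm$. On the line $\Re z=\frac18$ the integrals $\int_0^\infty\mc J_f^\pm(x)(x/2)^{2z}dx/x$ converge absolutely, and they are given by the classical Mellin transforms of the Bessel functions. Since $\zeta(2u)\sum_nd(n)\lambda_f(n)n^{-u}=L(u,f)^2$, we find that
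\begin{equation}\label{Bu}
B(u)=B_0(u)+\frac{2N^{1-u}}{(2\pi)^{2u}}\int\lambda_f(N)L(u,f)^2\Phi(f,u)\,df,
\end{equation}
where
\[
\Phi(f,u)=\frac1{2\pi i}\int_{(\sigma)}\widetilde W(s)\Gamma(1-s)^2G_f(s,u)\,ds,\qquad 1-\Re u<\sigma<1,
\]
and, in the non-holomorphic and holomorphic cases respectively,
\begin{align*}
G_f(s,u)&=\Gamma(z+it)\Gamma(z-it)(\epsilon_f\cosh\pi t-\cos\pi s\cos\pi z),\\
G_f(s,u)&=-\pi i^k\cos(\pi s)\,\Gamma(\tfrac{k-1}2+z)/\Gamma(\tfrac{k+1}2-z).
\end{align*}

We have $\Phi(f,u)\ll_{A,W} T_f^{-A}$ for every $A$, locally uniformly in $\Re u>0$. To see this, move the contour far to the left. By Stirling's formula, $\Gamma(1-s)^2G_f\ll T_f^{2\Re z-1}(1+|s|)^{O(1)}$ for $|\Im s|\leqs T_f/2$. The rest of the line and the residues, which lie at height $|t|+O(1)$, are negligible by the rapid decay of $\widetilde W$. This justifies the interchange of summation in \eqref{Bu}. It also shows that the cuspidal part is holomorphic for $\Re u>0$.

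Now continue the Eisenstein part across $\Re u=1$. The double poles at $it=\pm(1-u)$ cross the contour. Hence \eqref{Bu} holds for $0<\Re u<1$ with an additional term
\[
B_1(u)=\sum_{m\mid N}m^{2-2u}\big(A_0(u)+A_1(u)\log(m^2/N)\big),
\]
where $A_0$ and $A_1$ do not depend on $N$. They are meromorphic, because moving the $s$-contour to the right continues $\Phi(f,u)$ meromorphically in $(t,u)$. Taking constant terms at $u=\frac12$, we see that $(B_0+B_1)(\frac12)$, as a function of $N$, lies in the space
\[
\mc V\coloneqq\operatorname{span}\Big\{N(\log N)^i\sum_{m\mid N}\frac{(\log m)^j}m\,:\,i,j\geqs0\Big\}.
\]
So does $N\int_0^1W(x)P(x,N)dx$, since $\sum_qc_q(N)q^{-s}=\sigma_{1-s}(N)/\zeta(s)$. By Duke--Friedlander--Iwaniec \cite[Thm. 1]{DFI}, this last function equals $B(\frac12)+O_W(N^{3/4+\eps})$. The spectral term in \eqref{Bu} is $O_W(N^{3/4})$ at $u=\frac12$, by \cite{KS}. Our two elements of $\mc V$ thus differ by $o(N)$. An element of $\mc V$ which is $o(N)$ vanishes identically, as one sees by taking $N=np$ with $n$ fixed and letting the prime $p$ tend to infinity. This identifies the main term.

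It remains to show that $\Phi(f,\frac12)=\Phi(f)$. We may assume that $\epsilon_f=1$ or $4\mid k$, since otherwise $L(\frac12,f)=0$. Put $H(w)\coloneqq\Gamma(-w)^2G_f(w+1,\frac12)$. For fixed $f$ this function is bounded on the lines $\Re w=\frac12,\frac32,\dots$. Moving the contour to the right gives $\Phi(f,\frac12)=\int_0^1W(x)\kappa(x)dx$ with
\[
\kappa(x)=-\sum_{m\geqs0}\Res_{w=m}H(w)x^w .
\]
The recurrence $(w+1)^2H(w+1)=(w^2+w+\mu_f)H(w)$ shows that
\begin{equation}\label{ode}
\mc L\kappa=\mu_f\kappa .
\end{equation}
In the non-holomorphic case,
\[
H(w)=\pi^2\frac{\Gamma(w+\frac12+it)\Gamma(w+\frac12-it)}{\Gamma(w+1)^2}\Big(\frac{\cosh\pi t}{\sin^2\pi w}-\cot\pi w\Big).
\]
The second term yields $\pi^2F_t(x)/\cosh\pi t$. By the connection formula \cite[15.8.10]{DLMF}, the first yields $\pi^2F_t(1-x)/\cosh\pi t$.

In the holomorphic case put $n=k/2-1$, so that
\[
H(w)=\pi\cos(\pi w)\Gamma(-w)^2\frac{\Gamma(n+1+w)}{\Gamma(n+1-w)}.
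\]
The residue at $w=0$ gives $\kappa(x)=-\pi\log x-2\pi\sum_{m\leqs n}1/m+o(1)$ as $x\to0$. On the other hand,
\begin{equation}\label{Qn}
Q_n(\xi)=\frac12P_n(\xi)\log\frac{1+\xi}{1-\xi}-\sum_{m=1}^n\frac{P_{m-1}(\xi)P_{n-m}(\xi)}m .
\end{equation}
Hence $\kappa-\kappa_f$ is a solution of Legendre's equation \eqref{ode} that tends to $0$ at $x=0$, and so it vanishes.
\end{proof}

We next remove the weight $W$. For a cusp form $f$ and for real $t$ set
\[
\omega_f\coloneqq\frac{L(\frac12,f)^2}{|\mu_f|L(1,\sym^2f)},\qquad
\rho(t)\coloneqq\frac{|\zeta(\frac12+it)|^4}{\pi(\frac14+t^2)|\zeta(1+2it)|^2},
\]
and let
\[
I(N)\coloneqq\int_{\mb R}\tau_t(N)\rho(t)\,dt .
\]
Both $\omega_f$ and $\rho$ are nonnegative. The fourth moment of $\zeta$ gives
\begin{equation}\label{tail}
\int_{|t|>T}\rho(t)\,dt\ll T^{-1+\eps}\qquad(T\geqs1).
\end{equation}

\begin{lemma}\label{sharp}
For large $X$ there are real numbers $b_X(f)\ll\log X$ such that
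\[
\frac{E(N)}{\sqrt N}=I(N)+\sum_{T_f\leqs X^4}\omega_fb_X(f)\lambda_f(N)+O(1)
\]
for all $N\leqs X$. If $T_f\leqs\sqrt X$, then $b_X(f)=2\sgn\mu_f+O(X^{-1/2})$.
\end{lemma}

\begin{proof}
Only those $f$ with $L(\frac12,f)\ne0$ need be considered. Put $\delta=X^{-2}$. Choose $0\leqs W\leqs1$ supported on $[\delta/2,1-\delta/2]$ and equal to $1$ on $[\delta,1-\delta]$, with $W^{(j)}\ll_j\delta^{-j}$. Then $W(n/N)=1$ for $0<n<N$, and replacing $W$ by $1$ changes the main term of Lemma \ref{smooth} by $O(1)$.

Euler's integral shows that $0<F_t(x)/\cosh\pi t\leqs F_0(x)\ll\log(2/(1-x))$. Together with \eqref{Qn} and $|P_n|\leqs 1$, this gives
\[
\kappa_f(x)\ll\log\frac{T_f}{x(1-x)} .
\]
We have $\kappa_f(1-x)=\kappa_f(x)$, and $x\kappa_f'(x)\to-\pi$ as $x\to0$. Integrating \eqref{ode} therefore gives $\int_0^1\kappa_f(x)dx=2\pi/\mu_f$, whence
\begin{equation}\label{Phi1}
\Phi(f)=2\pi/\mu_f+O(\delta\log(XT_f)).
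\end{equation}
Integrating by parts instead, we find for $j=1,2$ that
\begin{equation}\label{Phi2}
\Phi(f)=\mu_f^{-j}\int_0^1\kappa_f(x)\,\mc L^jW(x)\,dx\ll|\mu_f|^{-j}\delta^{1-j}\log(XT_f).
\end{equation}

Set $b_X(f)=|\mu_f|\Phi(f)/\pi$. The stated properties follow from \eqref{Phi1} and \eqref{Phi2}. The forms with $T_f>X^4$ contribute $O(1)$, by \eqref{Phi2} with $j=2$, the bound $\lambda_f(N)\ll\sqrt N$, and Lemma \ref{mean} below with $M=1$. On the continuous spectrum $0\leqs\Phi(f)\leqs2\pi/\mu_f$. Using \eqref{Phi1} for $|t|\leqs X$ and \eqref{tail} for $|t|>X$, we may replace $\Phi(f)$ by $2\pi/\mu_f$ there with an error $O(d(N)X^{-1+\eps})$. This produces $I(N)$.
\end{proof}

We will need the next estimate for $T$ as large as $X^4$, so it is important that no factor $T^\eps$ is lost.

\begin{lemma}\label{mean}
For $M,T\geqs1$ and complex numbers $a_m$,
\[
\sum_{T\leqs T_f<2T}\omega_f\Big|\sum_{m\leqs M}a_m\lambda_f(m)\Big|^2\ll M^\eps\Big(1+\frac MT\Big)(\log 2T)^4\sum_{m\leqs M}|a_m|^2 .
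\]
\end{lemma}

\begin{proof}
After a dyadic decomposition, the spectral large sieve of Deshouillers--Iwaniec \cite[Thm. 2]{DI} gives
\begin{equation}\label{ls}
\sum_{T_f<2T}\frac1{L(1,\sym^2f)}\Big|\sum_{r\leqs R}\beta_r\lambda_f(r)\Big|^2\ll(T^2+R^{1+\eps})\log(2R)\sum_{r\leqs R}|\beta_r|^2 .
\end{equation}
Let $Y=T^{1+\eps}$ and $\eta=1/\log2T$. The approximate functional equation \cite[Thm. 5.3]{IK} yields
\[
L(\tfrac12,f)\ll1+\log(2T)\int_{\mb R}\Big|\sum_{n\leqs Y}\frac{\lambda_f(n)}{n^{1/2+\eta+iv}}\Big|e^{-v^2/2}dv .
\]
By Cauchy--Schwarz, and at the cost of a factor $(\log 2T)^2$, we may thus replace $L(\frac12,f)$ by a sum $\sum_{n\leqs Y}u_n\lambda_f(n)$ with $|u_n|\leqs n^{-1/2}$ and $u_n$ independent of $f$. By the Hecke relations, the product of this sum with $\sum_ma_m\lambda_f(m)$ equals $\sum_{r\leqs MY}\beta_r\lambda_f(r)$, where
\[
|\beta_r|\leqs\frac1{\sqrt r}\sum_{m\leqs M}\frac{|a_m|}{\sqrt m}\sum_{\ell\mid(m,r)}\ell .
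\]
Consequently
\[
\sum_r|\beta_r|^2\ll M^\eps\log(2T)\sum_{m,m'\leqs M}|a_ma_{m'}|\frac{(m,m')}{\sqrt{mm'}} .
\]
The GCD sum on the right is at most
\[
\sum_{\ell\leqs M}\Big(\sum_{j\leqs M/\ell}\frac{|a_{\ell j}|}{\sqrt j}\Big)^2\ll M^\eps\sum_{m\leqs M}|a_m|^2 .
\]
We now apply \eqref{ls} with $R=MY$ and recall that $|\mu_f|\asymp T^2$. If $T\leqs M^2$ then $R^{1+\eps}\ll M^{1+\eps}T$, and otherwise $R^{1+\eps}\ll T^2$. The lemma follows.
\end{proof}

By Deligne's theorem and the definition of $\theta$, we have $|\lambda_f(n)|\leqs d(n)n^\theta$ whenever $\omega_f\neq0$. Lemmas \ref{sharp} and \ref{mean} therefore give
\begin{equation}\label{total}
\sum_{T_f\leqs X^4}\omega_f|b_X(f)|\ll(\log X)^6,\qquad \frac{E(N)}{\sqrt N}\ll d(N)N^\theta(\log X)^6
\end{equation}
for $N\leqs X$.

\section{Proof of Theorem \ref{main}}\label{proof}

Let $X$ be large and put $Y\coloneqq\log X$. We call $N\leqs X$ \emph{extremal} if $d(N)\geqs D(X)Y^{-8}$. For $N=\prod_pp^{\nu_p}$ we write
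\[
V(N)\coloneqq\frac13\sum_p\nu_p(\nu_p+2)(\log p)^2 .
\]
This is the variance of $\log(a/b)$ over the factorisations $N=ab$. We describe the extremal integers by comparing them with Ramanujan's superior highly composite numbers \cite{Ra}, as in \cite{Ni}.

\begin{lemma}\label{structure}
The following hold uniformly for extremal $N$.
\begin{enumerate}
\item[(i)] $N$ is divisible by all but $O(\log Y)$ primes $p\leqs 2Y^{0.99}$, and by all but $O((\log Y)^2)$ primes $p\leqs Y/2$.
\item[(ii)] $\nu_p\log p\ll(\log Y)^2$ for every $p$.
\item[(iii)] $V(N)\sim Y\log Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $y$ let $\eta=\log2/\log y$. Let $a_p$ be the largest integer $a\geqs0$ that maximises the concave function $g_p(a)\coloneqq\log(a+1)-\eta a\log p$, and put $N_y=\prod_pp^{a_p}$. We have $a_p\geqs j$ exactly when $p\leqs y^{\log(1+1/j)/\log2}$, and this requires $j\ll\log y$. Hence $\log N_y\sim y$, and the jumps of $\log N_y$ as a function of $y$ are $O((\log y)^2)$. We may therefore choose $y\sim Y$ with $0\leqs\log(X/N_y)\ll(\log Y)^2$. For extremal $N$ we then have
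\[
\sum_p\big(g_p(a_p)-g_p(\nu_p)\big)=\log\frac{d(N_y)}{d(N)}+\eta\log\frac N{N_y}\ll\log Y,
\]
and every term on the left is nonnegative.

A prime $p\leqs y$ with $p\nmid N$ contributes at least $g_p(1)=\eta\log(y/p)$, which gives (i). Since $g_p(a_p)\geqs0$ and $\log(\nu_p+1)\ll\log Y$, we also obtain (ii).

A prime $p>y$ with $p\mid N$ contributes at least $\eta\log(p/y)$. A prime $p>y^{2/3}$ with $\nu_p\geqs2$ contributes at least $g_p(1)-g_p(2)\geqs\frac23\log2-\log\frac32>0$. Fix $\delta>0$. Apart from $O_\delta((\log Y)^2)$ exceptions, the primes $p>y^{2/3}$ thus satisfy $\nu_p\leqs1$, with $\nu_p=1$ for $p\leqs(1-\delta)y$ and $\nu_p=0$ for $p\geqs(1+\delta)y$. By (ii), the exceptions and the primes $p\leqs y^{2/3}$ contribute $o(Y)$ to $V(N)$. Now (iii) follows from the prime number theorem on letting $\delta\to0$.
\end{proof}

Suppose that $\lambda_f(p)=2\cos\phi_p$ with $\phi_p$ real for every $p$. Then $\lambda_f(p^\nu)=\sum_{j=0}^\nu e^{i(\nu-2j)\phi_p}$. Grouping consecutive terms in pairs gives $|\lambda_f(p^\nu)|\leqs(\nu+1)(1-\frac13\sin^2\phi_p)$ for $\nu\geqs1$. Therefore
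\begin{equation}\label{damp}
|\lambda_f(N)|\leqs d(N)\exp\Big(-\frac13\sum_{p\mid N}\sin^2\phi_p\Big).
\end{equation}
This applies in particular to $\tau_t(N)$, with $\phi_p=t\log p$.

\begin{lemma}\label{eis}
Let $N$ be extremal and $V=V(N)$. Uniformly in $N$ and in $\xi\in\mb R$,
\[
\int_{\mb R}\tau_t(N)\cos(\xi t\sqrt V)\rho(t)\,dt=\big(c_0(1-\xi^2)e^{-\xi^2/2}+o(1)\big)\frac{d(N)}{V^{3/2}} .
\]
\end{lemma}

\begin{proof}
Put $\psi(t)=\tau_t(N)/d(N)$. We claim that $|\psi(t)|\leqs Y^{-2}$ for $1/\log Y\leqs|t|\leqs Y^2$. If not, then \eqref{damp} and Lemma \ref{structure}(i) show that $|\sin(t\log p)|\leqs Y^{-1/4}$ for all but $O(Y^{1/2}\log Y)$ primes in $(Y/4,Y/2]$. Products of three such primes give $\gg(Y/\log Y)^3$ integers $n\asymp Y^3$ with $|\sin(t\log n)|\leqs3Y^{-1/4}$. These integers lie in $O(1+|t|)$ intervals of length $O(Y^{11/4}/|t|)$, so there are only $O(Y^{11/4}\log Y)$ of them. This contradiction proves the claim. In view of \eqref{tail}, the range $|t|\geqs1/\log Y$ thus contributes $O(d(N)Y^{-2+\eps})$ to the integral.

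In the remaining range, $\rho(t)\sim\frac{16}\pi\zeta(\frac12)^4t^2$. By \eqref{damp} and Lemma \ref{structure}(i),(iii), we also have $|\psi(t)|\leqs e^{-cVt^2}$ there, with an absolute $c>0$. For fixed $v$, Taylor expansion of each Euler factor and Lemma \ref{structure}(ii) give
\[
\log\psi(v/\sqrt V)=-\frac{v^2}2+O\Big(\frac{v^4}{V^2}\sum_p(\nu_p\log p)^4\Big)=-\frac{v^2}2+o(1).
\]
We substitute $t=v/\sqrt V$ and use dominated convergence, together with
\[
\int_{\mb R}v^2e^{-v^2/2}\cos(\xi v)\,dv=\sqrt{2\pi}\,(1-\xi^2)e^{-\xi^2/2}.\qedhere
\]
\end{proof}

The next two lemmas show that tempered cusp forms cannot compete with this term.

\begin{lemma}\label{vin}
Let $C>0$, and let $z$ be sufficiently large in terms of $C$. Suppose that $f$ is a cusp form with $\lambda_f(p)=2\cos\phi_p$ and $\phi_p\in\mb R$ for all $p$, and that
\[
\sum_{p\leqs z}\sin^2\phi_p\leqs C\log z .
\]
Then $T_f>z^{3.095}$.
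\end{lemma}

\begin{proof}
Assume that $T_f\leqs z^{3.095}$ and put $x=z^{3.1}$. Fix a smooth function $w\geqs0$ supported on $[\frac12,1]$ with integral $1$. The function $L(s,\sym^2f)=\sum_nA(n)n^{-s}$ is entire \cite{GJ}, and its analytic conductor is $O(T_f^2(1+|s|)^3)$. The convexity bound gives
\begin{equation}\label{small}
\sum_nA(n)w(n/x)\ll x^{1/2}T_f^{1/2+\eps}\ll x .
\end{equation}

Write $A=d_3*h$. The Euler factor of $\sum_nh(n)n^{-s}$ at $p$ is
\[
\frac{(1-p^{-s})^2}{1-2\cos(2\phi_p)p^{-s}+p^{-2s}}=1-\frac{4\sin^2(\phi_p)p^{-s}}{1-2\cos(2\phi_p)p^{-s}+p^{-2s}} .
\]
Hence $h(p)=-4\sin^2\phi_p$ and $|h(p^j)|\leqs4j\sin^2\phi_p$. Let $m$ run over the integers composed of primes $p\leqs z$, and $n$ over those composed of primes $p>z$. Splitting at $p=\log z$, we deduce from the hypothesis that
\[
\sum_{p\leqs z}\frac{\sin^2\phi_p}p\leqs\log\log_2z+O(1),\qquad\sum_{p\leqs z}\frac{\sin^2\phi_p\log p}p\ll\log_2z .
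\]
It follows that
\[
\mc H\coloneqq\sum_m\frac{h(m)}m\gg(\log_2z)^{-4},\qquad\sum_m\frac{|h(m)|\log2m}m\ll(\log_2z)^5 .
\]
We also have $\sum_{n\leqs x}|h(n)|/n\ll1$. The sum $\sum_rd_3(r)w(r/U)$ vanishes for $U<1$ and equals $\frac12U(\log U)^2+O(U\log2U)$ for $U\geqs1$. Taking $U=x/mn$, we find that the left-hand side of \eqref{small} equals
\[
\frac{x\mc H}2\sum_{n\leqs x}\frac{h(n)}n\Big(\log\frac xn\Big)^2+O\big(x\log x(\log_2z)^5\big).
\]

Each $n$ here has at most three prime factors. We measure the contributions to the sum in units of $(\log x)^2$. The term $n=1$ gives $1$, and the $n$ that are not square-free give $o(1)$. Products of two distinct primes give a nonnegative amount, because $h(p)\leqs0$. The primes give at least
\[
-4\int_{10/31}^1\frac{(1-v)^2}v\,dv+o(1)=-0.8981\ldots+o(1).
\]
If $n$ is a product of three primes, then these lie in $(z,z^{1.1}]$ and $\log(x/n)\leqs\frac1{31}\log x$. Such $n$ give at least $-(4\log1.1+o(1))^3/31^2>-10^{-4}$. The sum over $n$ is therefore at least $\frac1{10}(\log x)^2$, which contradicts \eqref{small}.
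\end{proof}

\begin{lemma}\label{cusp}
Suppose that $\theta=0$. If $N$ is divisible by all but $O(\log Y)$ primes $p\leqs Y^{0.99}$, then
\[
\sum_{T_f\leqs X^4}\omega_f|b_X(f)\lambda_f(N)|\ll d(N)Y^{-1.52}.
\]
\end{lemma}

\begin{proof}
Call $f$ \emph{exceptional} if $\omega_f\neq0$ and $|\lambda_f(N)|>d(N)Y^{-8}$. By \eqref{total}, the other forms contribute $O(d(N)Y^{-2})$. Put $z=Y^{0.99}$. For exceptional $f$, inequality \eqref{damp} gives $\sum_{p\leqs z}\sin^2\phi_p\ll\log z$. Thus $T_f>Y^{3.06}$ by Lemma \ref{vin}. Moreover, $\lambda_f(p^2)=3-4\sin^2\phi_p\geqs1$ for all but $O(\log Y)$ primes $p\leqs z$.

Consider a range $T\leqs T_f<2T$, and choose
\[
(j,Z)=\begin{cases}(2,Y^{0.765})&\text{if }Y^{3.06}\leqs T<Y^{16},\\ (9,Y^{8/9})&\text{if }T\geqs Y^{16}.\end{cases}
\]
In both cases $Z\leqs z$ and $Z^{2j}\leqs T$. Let $\mc N$ be the set of products of $j$ distinct primes from $(Z/2,Z]$, so that $|\mc N|\gg Z^jY^{-\eps}$. If $f$ is exceptional, then $\lambda_f(n^2)\geqs1$ for all but $o(|\mc N|)$ elements $n\in\mc N$, while $|\lambda_f(n^2)|\leqs3^j$ for all of them. Hence $\sum_{n\in\mc N}\lambda_f(n^2)\geqs|\mc N|/2$. Lemma \ref{mean} with $M=Z^{2j}$ now gives
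\[
\sum_{\substack{T\leqs T_f<2T\\ f\text{ exceptional}}}\omega_f\ll Y^\eps Z^{-j}(\log2T)^4 .
\]
We multiply by $d(N)\max|b_X(f)|$ and sum over dyadic $T$. For $T<Y^{16}$ we have $b_X(f)\ll1$, and the total is $O(d(N)Y^{-1.53+\eps})$. For $Y^{16}\leqs T\leqs X^4$ the total is $O(d(N)Y^{6-8+\eps})$.
\end{proof}

We turn to the second alternative of the dichotomy.

\begin{lemma}\label{nontempered}
If $\theta>0$, then $\max_{N\leqs X}\big(\pm E(N)/\sqrt N\big)\geqs X^{\theta-o(1)}$ for both choices of sign.
\end{lemma}

\begin{proof}
Fix $0<\eta<\theta$. Choose a Maass cusp form $g$ with $\omega_g>0$ and a prime $p$ such that $|\alpha_g(p)|=p^{\theta'}$ with $\theta'>\theta-\eta/100$. Let $M=X^\eta$, and let $Q$ be the largest power of $p$ with $2QM\leqs X$. Since $\alpha_g(p)$ is real, $|\lambda_g(Q)|\geqs Q^{\theta'}$. Fix a smooth function $w\geqs0$ supported on $[1,2]$ with integral $1$. For $\sigma\in\{-1,1\}$ put
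\[
r(m)\coloneqq w(m/M)\big(M^{1/8}+\sigma\lambda_g(m)\big).
\]
These weights are nonnegative for large $X$, because $7/64<1/8$. Consider
\[
\mc S\coloneqq\sum_mr(m)\sum_{\ell\mid(Q,m)}\frac{E(Qm/\ell^2)}{\sqrt{Qm/\ell^2}} .
\]
This is a combination of values $E(N)/\sqrt N$ with $N\leqs X$, and its coefficients are nonnegative with sum $O(M^{9/8}X^\eps)$. By Lemma \ref{sharp}, the Hecke relations and the bound $I(N)\ll d(N)$,
\[
\mc S=\sum_{T_f\leqs X^4}\omega_fb_X(f)\lambda_f(Q)R(f)+O(M^{9/8}X^\eps),\quad R(f)\coloneqq\sum_mr(m)\lambda_f(m).
\]

The Rankin--Selberg function $L(s,f\times g)$ is entire unless $f=g$, when it has a simple pole at $s=1$ with positive residue. The convexity bounds for $L(s,f)$ and $L(s,f\times g)$ show that, for some $c_g>0$,
\[
R(f)=\sigma c_gM\mathbf 1_{f=g}+O\big((M^{5/8}T_f^{1/2}+M^{1/2}T_f)X^\eps\big).
\]
For $T_f\leqs M^{1/3}$ the error is $O(M^{5/6}X^\eps)$. For $M^{1/3}\leqs T\leqs X^4$, Cauchy--Schwarz and Lemma \ref{mean} give
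\[
\sum_{T\leqs T_f<2T}\omega_f|R(f)|\ll\Big(1+\frac MT\Big)^{1/2}M^{5/8}X^\eps\ll M^{23/24}X^\eps .
\]
Since $\lambda_f(Q)\ll Q^\theta X^\eps$ whenever $\omega_f\ne0$, we arrive at
\[
\mc S=(2+o(1))\sigma c_g\omega_g\lambda_g(Q)M+O\big((Q^\theta M^{23/24}+M^{9/8})X^\eps\big).
\]
The first term dominates by our choice of $\eta$ and $\theta'$, and $\sigma$ lets us prescribe its sign. Hence
\[
\max_{N\leqs X}\big(\pm E(N)/\sqrt N\big)\gg Q^{\theta'}M^{-1/8}X^{-\eps}\gg X^{\theta-\eta}.
\]
The lemma follows since $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and the dichotomy]
If $\theta>0$, then Lemma \ref{nontempered} and \eqref{total} give the second alternative of the dichotomy. It implies \eqref{plus} and \eqref{minus}, because $D(X)=X^{o(1)}$.

Now let $\theta=0$. If $N\leqs X$ is not extremal, then $E(N)/\sqrt N\ll D(X)Y^{-2}$ by \eqref{total}. If $N$ is extremal, then Lemmas \ref{sharp}, \ref{structure} and \ref{cusp}, together with Lemma \ref{eis} for $\xi=0$, show that
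\[
\frac{E(N)}{\sqrt N}=(c_0+o(1))\frac{d(N)}{(Y\log Y)^{3/2}} .
\]
Maximising over $N$ gives \eqref{plus} and the first alternative of the dichotomy.

It remains to prove \eqref{minus} when $\theta=0$. Put $X'=X\exp(-3\sqrt{Y\log Y})$ and choose $Q\leqs X'$ with $d(Q)=D(X')$. Then $Q$ is extremal with respect to $X'$, and $V\coloneqq V(Q)\sim Y\log Y$. Choose a prime $\ell$ with $\log\ell=2\sqrt V+O(1)$, and let $N=\ell Q$. Then $N\leqs X$, and $\ell\nmid Q$ by Lemma \ref{structure}(ii). Consequently
\[
\tau_t(N)=2\cos(t\log\ell)\tau_t(Q).
\]
We apply Lemma \ref{eis} to $Q$ with $\xi=2+o(1)$. By Lemma \ref{structure}(i), we may also apply Lemma \ref{cusp} to $N$. This yields
\begin{equation}\label{neg}
\frac{E(N)}{\sqrt N}=-\big(6e^{-2}c_0+o(1)\big)\frac{D(X')}{(Y\log Y)^{3/2}} .
\end{equation}

Finally, take $N_0\leqs X$ with $d(N_0)=D(X)$. By Lemma \ref{structure}(i), we can divide $N_0$ by
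\[
J\coloneqq\bigg\lceil\frac{3\sqrt{Y\log Y}}{\log(Y/4)}\bigg\rceil=(3+o(1))\sqrt{\frac Y{\log Y}}
\]
distinct primes from $(Y/4,Y/2]$. The quotient is at most $X'$, and each division at most halves the number of divisors. Hence $D(X')\geqs2^{-J}D(X)$. Since $\log2<1$, the bound \eqref{minus} follows from \eqref{neg}.
\end{proof}

\end{document}
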